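\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}
\renewcommand{\qedsymbol}{q.e.d.}
\newcommand{\step}[1]{\par\smallskip\noindent{\bf Step #1.}\quad}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ve}{\varepsilon}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\mass}{\operatorname{mass}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\leg}[2]{\bigl(\tfrac{#1}{#2}\bigr)}

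\begin{document}
\title{On the growth and the values of the number of Enriques quotients of a K3 surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{section}{-1}

\section{Introduction}

Let $X$ be a complex $K3$ surface. An {\it Enriques quotient} of $X$ is its quotient by an involution without fixed points. Two quotients are {\it distinct} if they are not isomorphic, and $e(X)$ denotes the number of distinct Enriques quotients. It vanishes unless $X$ is projective of Picard number $\rho\ge 10$, and it is at most $1$ when $\rho=10$. How large is $e(X)$ in general, and which integers occur?

The first example with $e(X)\ge2$ is due to Kondo \cite{Kondo}. Ohashi \cite{Ohashi} proved that $e(X)$ is finite, and that every number $2^{l+10}$, $l\ge0$, occurs with $\rho=11$. He also found the values $15$ and $31$ for generic Kummer surfaces of product type and of Jacobian type \cite{Ohashi,Ohashi2}. Shimada and Veniani \cite{SV} extended his counting method to all $K3$ surfaces. Their formula is a sum of numbers of double cosets, indexed by a list of lattices which has to be enumerated for each $X$. They evaluated it for $\rho=20$ and discriminant at most $36$. Festi and Veniani \cite{FV} evaluated it for three pencils with $\rho=19$, and their count of quotients of Barth--Peters type shows that $e(X)$ is unbounded for $\rho=19$. Brandhorst, Sonel and Veniani \cite{BSV} used the mass formula to study when $e(X)\neq0$.

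In this paper we determine the size of $e(X)$ for all $K3$ surfaces. Let $T_X$ be the transcendental lattice, $d=|\det T_X|$, and $G_X$ the group of Hodge isometries of $T_X$.

\begin{thm}\label{main}
For every projective $K3$ surface $X$ with $11\le\rho\le20$,
\[
e(X)=\kappa(X)\,c_{\rho-10}\;d^{(\rho-11)/2}\prod_p\delta_p(T_X)+O\bigl(d^{(\rho-12)/2+\ve}\bigr),
\]
where the implied constant depends only on $\ve>0$. For each $\rho\ge13$ the exponent $(\rho-12)/2$ cannot be lowered.
\end{thm}

The constants $c_r$ and all the factors $\delta_p$, including $\delta_2$, are written down in Definition \ref{mu}. The factor $\kappa(X)$ is $2/\#G_X$, except when $\rho=12$ and $\#G_X=4$, where it is given in Definition \ref{kappa}.

\begin{cor}\label{growth}
If $\rho\ge 11$ and $e(X)\ne0$, then
\[
d^{(\rho-11)/2-\ve}\ll e(X)\ll d^{(\rho-11)/2+\ve},
\]
and for $\rho\ge18$ this holds with $\ve=0$. For each $n\ge1$, the $K3$ surfaces with $\rho\ge12$ and $e(X)=n$ have only finitely many transcendental lattices. The number $e(X)$ is unbounded in each Picard number from $11$ to $20$.
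\end{cor}

The numbers $2^{l+10}$ form a very thin set. In Picard number $12$ we obtain many more exact values. For a negative integer $D\equiv0,1\pmod 4$, let $h(D)$ be the class number of the quadratic order of discriminant $D$.

\begin{thm}\label{values}
A positive integer $n$ equals $e(X)$ for some $K3$ surface $X$ of Picard number $12$ in each of the following cases.\\
{\rm(1)} $n=\lceil h(D)/2\rceil$ for some $D<0$.\\
{\rm(2)} There is a prime $p$ with $|p-8n|\le5$.\\
Moreover, every arithmetic progression contains $\gg x/\log x$ integers $n\le x$ of the form $e(X)$ with $\rho=12$, as $x\to\infty$.
\end{thm}

One expects that every nonnegative integer is of the form $e(X)$. We do not prove this. By (1) it is true if every odd positive integer is a class number, and Soundararajan's conjecture \cite[(C1)]{Sound} implies it for all large integers. The last theorem shows that a question on class numbers cannot be avoided.

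\begin{thm}\label{density}
The integers $e(X)$ with $\rho\ne12$ form a set of density zero. The set of all integers $e(X)$ has positive upper density if and only if the set $\{h(D)\mid D<0\}$ does.
\end{thm}

As far as we know, it is open whether the latter set has positive upper density.

Our main tool is Siegel's formula for representations by an indefinite form, in the adelic form of Weil \cite{Siegel,Weil}. In Section \ref{secmass} we evaluate it for the period lattice of Enriques surfaces. In Section \ref{secasym} we pass from the weighted count to $e(X)$, using the finiteness theorem of Borel which also appears in \cite{Ohashi}. Theorems \ref{values} and \ref{density} are proved in Sections \ref{sec12} and \ref{secdens}. Theorem \ref{values}\,(1) is parallel to the count of Fourier--Mukai partners in Picard number $2$ by class numbers of real quadratic fields, due to Hosono, Lian, Oguiso and Yau \cite{HLOY}.

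\medskip
\noindent{\bf Notations and Convention.}\quad
Lattices are integral and nondegenerate, and they are even except in Section \ref{sec12}. We refer to \cite{Nikulin} for discriminant forms and gluing. For a lattice $M$ we put $d(M)=|\det M|$, $A_M=M^*/M$, $M_p=M\otimes\Z_p$ and $Q_M(x)=x^2/2$, and $M(k)$ is $M$ with the form multiplied by $k$. The set of primitive embeddings of $T$ into $M$ is $P(T,M)$. Root lattices are negative definite, $U$ is the hyperbolic plane, and
\[
E_{10}=U\oplus E_8,\qquad \Lambda=U\oplus E_{10}(2).
\]
Thus $\Lambda$ has signature $(2,10)$ and $d(\Lambda)=2^{10}$. In the obvious coordinates,
\begin{equation}\label{Q}
Q_\Lambda(a,b,y)=ab+2Q_{E_{10}}(y).
\end{equation}
An indefinite even lattice $M$ is alone in its genus if $A_M$ is generated by $\rank M-2$ elements \cite[Theorem 1.14.2]{Nikulin}. This applies to $\Lambda$.

The number of prime divisors of $d$ is $\nu(d)$, and $\chi_D$ is the Kronecker symbol $\leg{D}{\cdot}$. The letter $C$ denotes positive constants. We often use that the finite subgroups of $GL_{12}(\Z)$ have bounded order.

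For projective $X$ the group $G_X$ is finite cyclic, and an element of order $m$ is annihilated by the cyclotomic polynomial $\Phi_m$ \cite[Chapter 3]{Huybrechts}. By the surjectivity of the period map, every primitive sublattice $T\subset\Lambda$ of signature $(2,t-2)$ is the transcendental lattice of a projective $K3$ surface $X$. If $t\ge3$ and the period is very general, then $G_X=\{\pm1\}$.

\section{Mass of primitive embeddings}\label{secmass}

We begin by defining the main term of Theorem \ref{main}. Let $(V,Q)$ be a possibly degenerate quadratic space over $\F_p$, and let $\rad V$ be the subspace of vectors $x$ which are orthogonal to $V$ and satisfy $Q(x)=0$. Put $\sgn V=0$ if $V/\rad V$ has odd dimension. Otherwise put $\sgn V=1$ if $V/\rad V$ is a (possibly empty) sum of hyperbolic planes, and $\sgn V=-1$ if it is not. For $k\ge0$ put
\[
\lambda_p(k,s)=(1+s\,p^{-k/2})\prod_{1\le i\le k/2}(1-p^{-2i})^{-1},
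\]
and put $\lambda_p(k,s)=0$ for $k<0$. For even $n$ we write
\[
\lambda^{(n)}(V)=\lambda_p(n-\dim V-\dim\rad V,\ \sgn V).
\]

\begin{dfn}\label{mu}
Let $T$ have signature $(2,t-2)$ with $t\le11$, and put $r=12-t$. For odd $p$ let $\delta_p(T)=\lambda^{(12)}(T/pT)$. Let
\[
\delta_2(T)=\sum_{(a,b)}\lambda^{(10)}(V_{a,b}),
\]
where $(a,b)$ runs over the ordered pairs of linear forms on $T/2T$ with $Q_T\equiv ab\pmod2$, and $V_{a,b}$ is $\ker a\cap\ker b$ with the quadratic form $Q_T/2 \bmod 2$. With $\tau_1=1$ and $\tau_r=2$ for $r\ge2$, put
\[
c_r=\tau_r\,2^{(r^2-13r+8)/2}\prod_{j=1}^r\frac{\Gamma(j/2)}{\pi^{j/2}},\qquad
\mu(T)=c_r\,d(T)^{(r-1)/2}\prod_p\delta_p(T).
\]
\end{dfn}

For example $c_1=1/4$ and $c_2=1/(64\pi)$. Products over primes are always taken in increasing order. The aim of this section is the following formula, in which $O(\Lambda)_\phi=\{g\mid g\phi=\phi\}$. This group is finite because $\phi(T)^\perp$ is definite.

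\begin{thm}\label{massthm}
$\displaystyle\sum_{\phi\in O(\Lambda)\backslash P(T,\Lambda)}\frac1{\#O(\Lambda)_\phi}=\mu(T)$.
\end{thm}

We shall need other ambient lattices as well. Let $M$ have signature $(2,n-2)$ with $r=n-t\ge1$, and put
\[
\mass(T,M)=\sum_{M'}\ \sum_{\phi\in O(M')\backslash P(T,M')}\frac1{\#O(M')_\phi},
\]
where $M'$ runs over the classes in the genus of $M$.

Give volume $1$ to $\Hom(T_p,M_p)$ and to the module of quadratic forms on $T_p$. The map $\phi\mapsto Q_M\circ\phi$ is a submersion on the compact open set of those $\phi$ which are injective modulo $p$. So the image of the measure on this set has a locally constant density. Let $\beta_p(T,M)$ be its value at $Q_T$. It is the volume of the fibre $P(T_p,M_p)$, and it is positive exactly when this fibre is nonempty. By compactness, {\it for fixed $p$ and $M$ it takes only finitely many values}. We define $\beta_p(M,M)$ in the same way.

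The next proposition is Siegel's theorem. We recall its derivation in order to fix the normalization, and because the set $\LL$ below is used again.

\begin{prop}\label{siegel}
With $v_r=\prod_{j=1}^r 2\pi^{j/2}/\Gamma(j/2)$, we have
\[
\mass(T,M)=\frac{\tau_r}{v_r}\,d(T)^{(r-1)/2}d(M)^{(r+1)/2}\prod_p\frac{2\beta_p(T,M)}{\beta_p(M,M)}.
\]
\end{prop}

\begin{proof}
Both sides vanish if some $P(T_p,M_p)$ is empty. Otherwise the Hasse--Minkowski theorem lets us write $M_\Q=T_\Q\oplus W$ with $W$ negative definite. Put $W_p=W\otimes\Q_p$. Let $\LL$ be the set of lattices $M'\subset T_\Q\oplus W$ in the genus of $M$ with $M'\cap T_\Q=T$. It is the restricted product of the analogous local sets $\LL_p$. By Witt's theorem, the terms of $\mass(T,M)$ correspond to the $O(W)$-orbits in $\LL$, with the same stabilizers. Likewise the $O(M_p)$-orbits in $P(T_p,M_p)$ correspond to the $O(W_p)$-orbits in $\LL_p$. They are finite in number, and there is only one if $p\nmid2d(T)d(M)$.

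The measures on the fibres come from invariant forms of top degree, defined over $\Q$, on the varieties $O(M_\Q)$ and $O(M_\Q)/O(W)$. Their quotient is an invariant form $\eta$ on $O(W)$. Use the measure $\frac12|\eta|$ at every place. The Tamagawa number of $SO(W)$ is $\tau_r$ \cite{Weil}, so $O(W)\backslash O(W_\A)$ has volume $\tau_r/2$. Hence an $O(W_\A)$-orbit in $\LL$ with stabilizer $O(W_\R)\times\prod K_p$ contributes
\[
\frac{\tau_r/2}{\vol O(W_\R)\,\prod_p\vol K_p}
\]
to the mass. The corresponding $O(M_p)$-orbit in $P(T_p,M_p)$ has volume $\beta_p(M,M)/(2\vol K_p)$. So the sum of $1/\vol K_p$ over the orbits in $\LL_p$ is $2\beta_p(T,M)/\beta_p(M,M)$.

Finally, pass from integral bases to real orthogonal bases with norms $\pm1$. The two invariant forms become $d(M)^{-(n+1)/2}$ and $d(T)^{(r-1)/2}d(M)^{-t/2}$ times the standard ones. The quotient of the standard forms is $\pm\bigwedge_{i>j}dx_{ij}$ at the identity of $O(r)$, and it gives $O(r)$ the volume $v_r$. Therefore $\vol O(W_\R)=\frac12v_r\,d(T)^{-(r-1)/2}d(M)^{-(r+1)/2}$.
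\end{proof}

Let $H$ be an $n$-dimensional quadratic space over $\F_p$ with nondegenerate bilinear form, and $V$ any $t$-dimensional quadratic space. Let $\beta(V,H)$ be $p^{t(t+1)/2-nt}$ times the number of injective isometries $V\to H$. If $p\nmid d(M)$, then $\phi\mapsto Q_M\circ\phi$ is also a submersion modulo $p$, and Hensel's lemma gives $\beta_p(T,M)=\beta(T/pT,M/pM)$. The following count is classical.

\begin{lem}\label{finite}
If $V\subset H$, then
\[
2\beta(V,H)/\beta(H,H)=\lambda_p(k,\sgn V^\perp),\qquad k=n-t-\dim\rad V.
\]
If $H$ is a sum of hyperbolic planes, then $2\beta(V,H)/\beta(H,H)=\lambda^{(n)}(V)$ for every $V$.
\end{lem}

\begin{proof}
Note that $\rad V=\rad V^\perp$, so $k=\dim (V^\perp/\rad V^\perp)$. Let $0\ne x\in\rad V$. An embedding $V/x\to x^\perp/x$ has $p^{t-1}$ lifts fixing $x$, and the stabilizer of $x$ in $O(H)$ has order $p^{n-2}\#O(x^\perp/x)$. As $O(H)$ is transitive on nonzero isotropic vectors, neither side changes when $(V,H)$ is replaced by $(V/x,x^\perp/x)$. So we may assume $\rad V=0$.

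By Witt's theorem the left side is now $2p^{k(k-1)/2}$ divided by the order of the pointwise stabilizer of $V$. If $V\cap V^\perp=0$, this stabilizer is $O(V^\perp)$. Otherwise $p=2$, $k$ is odd, and it is the stabilizer of a nonisotropic vector in a nondegenerate space of dimension $k+1$, namely $\Z/2\times Sp_{k-1}(\F_2)$. In all cases the order is $2p^{k(k-1)/2}/\lambda_p(k,\sgn V^\perp)$.

Let $H$ be a sum of hyperbolic planes. Then $V$ embeds if and only if $k>0$, or $k=0$ and $\sgn V=1$; that is, if and only if $\lambda^{(n)}(V)\neq0$. In that case $\sgn V^\perp=\sgn V$.
\end{proof}

\begin{lem}\label{two}
$2\beta_2(T,\Lambda)/\beta_2(\Lambda,\Lambda)=2^{t(t-3)/2-55}\,\delta_2(T)$.
\end{lem}

\begin{proof}
Put $H=E_{10}/2E_{10}$, a sum of five hyperbolic planes, and $\sigma(t)=t(t+1)/2$. By (\ref{Q}), an isometric map $T_2\to\Lambda_2$ is a triple $(a,b,y)$ of linear maps with $ab+2Q(y)=Q_T$. The reduction $(\bar a,\bar b)$ is one of the pairs in Definition \ref{mu}. Fix this pair and lifts $a_0,b_0$ of it, and put $V=V_{\bar a,\bar b}$ and $t_0=\dim V$. The map is primitive exactly when $\bar y$ is injective on $V$. With $a=a_0+2a'$ and $b=b_0+2b'$, the equation becomes
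\begin{equation}\label{F}
F(a',b',y):=a_0b'+b_0a'+2a'b'+Q(y)=(Q_T-a_0b_0)/2 .
\end{equation}
So the pair contributes $2^{\sigma(t)-2t}$ times the density of $F$ at the right side of (\ref{F}).

The forms $\bar ab'+\bar ba'$ are exactly the quadratic forms on $T/2T$ which vanish on $V$. Since $\bar y|_V$ is injective, the derivative of $Q(y)$ produces all quadratic forms on $V$. Thus $F$ is a submersion modulo $2$. Its density is therefore $2^{\sigma(t)}$ times the probability that a triple $(a',b',y)$ modulo $2$ has $\bar y|_V$ injective and satisfies (\ref{F}) modulo $2$. On $V$ these conditions say that $\bar y|_V$ is an injective isometry, which has probability $2^{-\sigma(t_0)}\beta(V,H)$. Given such a $\bar y$, the proportion of $(a',b')$ satisfying (\ref{F}) modulo $2$ is $2^{\sigma(t_0)-\sigma(t)}$. Hence
\[
\beta_2(T,\Lambda)=2^{t(t-3)/2}\sum_{(a,b)}\beta(V_{a,b},H).
\]
This also holds for $T=\Lambda$, where there are two pairs, and gives $\beta_2(\Lambda,\Lambda)=2^{55}\beta(H,H)$. Now apply Lemma \ref{finite}.
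\end{proof}

\begin{proof}[Proof of Theorem \ref{massthm}]
The lattice $\Lambda$ is alone in its genus, and $\Lambda/p\Lambda$ is a sum of hyperbolic planes for odd $p$. Insert Lemmas \ref{finite} and \ref{two} into Proposition \ref{siegel}. The exponent of $2$ in the constant is
$-r+5(r+1)+t(t-3)/2-55=(r^2-13r+8)/2$.
\end{proof}

We end the section with two estimates.

\begin{lem}\label{size}
Fix $M$, and write $d=d(T)$. Put $\ell=L(1,\chi_{-4d\,d(M)})$ if $r=2$, and $\ell=1$ otherwise. If $\mass(T,M)\ne0$, then
\[
C^{-\nu(d)-1}\le\frac{\mass(T,M)}{\ell\,d^{(r-1)/2}}\le C^{\nu(d)+1}.
\]
In particular $d^{(r-1)/2-\ve}\ll\mass(T,M)\ll d^{(r-1)/2+\ve}$.
\end{lem}

\begin{proof}
Consider the factors in Proposition \ref{siegel}. Those at $p\mid2d(M)$ take finitely many values. By Lemma \ref{finite} the others lie between $1/2$ and $4$. For $p\nmid 2d\,d(M)$ we have $k=r$, so the factor is $1$ if $r=1$, the Euler factor of $\ell$ if $r=2$, and $1+O(p^{-2})$ if $r\ge3$. The last assertion follows from $C^{\nu(d)}\ll d^\ve$ and $d^{-\ve}\ll\ell\ll d^\ve$, the lower bound being Siegel's \cite[Chapter 21]{Davenport}.
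\end{proof}

\begin{lem}\label{gauss}
Fix $J\in O(\Lambda)$ with $J^2=-1$. Let $j\in O(T)$ satisfy $j^2=-1$, and put $r=12-t$. Then the $\phi\in P(T,\Lambda)$ with $J\phi=\phi j$ form $O(d(T)^{r/4+\ve})$ orbits under the centralizer of $J$.
\end{lem}

\begin{proof}
Regard $T$ and $\Lambda$ as Hermitian lattices over $\Z[i]$. Repeat the proof of Proposition \ref{siegel} with $\Z[i]$-linear maps, $j$-invariant quadratic forms and the unitary group of $W$, whose Tamagawa number is $2$ \cite{Weil,Ono}. A complex change of basis of $T_\R$ with real determinant $u$ has Jacobian $u^{6}$ on the space of linear maps and $u^{t/2}$ on the space of Hermitian forms. With $u=d(T)^{1/2}$ we find that the mass, summed over the Hermitian genus of $\Lambda$, is
\[
C\,d(T)^{r/4}\prod_p\beta'_p(T,\Lambda)/\beta'_p(\Lambda,\Lambda).
\]
Here $\beta'_p$ is the Hermitian density, and $C$ depends only on $J$ and $r$.

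As before, the factor at $2$ takes finitely many values. For $p\nmid2d(T)$ the factor is $\prod_{k=1}^{r/2}(1-\chi_{-4}(p)^kp^{-k})^{-1}$, by the order of the finite unitary or general linear group. The product of these expressions over all odd $p$ converges. For odd $p\mid d(T)$, the density $\beta'_p(T,\Lambda)$ is $p^{-\dim Y}\#Y(\F_p)$ for a smooth variety $Y$ which is open in an intersection of boundedly many quadrics. It is bounded by B\'ezout's theorem, while $\beta'_p(\Lambda,\Lambda)>1/2$. So the mass is $O(C^{\nu(d(T))}d(T)^{r/4})$. The stabilizers have bounded order, and the lemma follows.
\end{proof}

\section{Asymptotic number of distinct Enriques quotients}\label{secasym}

Let $X$ be a projective $K3$ surface with period $\omega_X$, and write $T=T_X$, $G=G_X$ and $r=\rho-10$. Let $P^0(T,\Lambda)$ be the set of $\phi\in P(T,\Lambda)$ such that $\phi(T)^\perp$ contains no $(-2)$ vector. The following is a counting version of Keum's criterion \cite{Keum}; compare \cite[Theorem 2.3]{Ohashi} and \cite[Theorem 3.1.9]{SV}.

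\begin{prop}\label{bij}
$e(X)=\#\bigl(O(\Lambda)\backslash P^0(T,\Lambda)/G\bigr)$.
\end{prop}

\begin{proof}
By Horikawa's theorem \cite{Horikawa,Namikawa}, the isomorphism classes of Enriques surfaces correspond to the $O(\Lambda)$-orbits of lines $\C\omega\subset\Lambda_\C$ with $\omega^2=0$ and $\omega\bar\omega>0$ which are orthogonal to no $(-2)$ vector of $\Lambda$. The transcendental lattice of the $K3$ cover is the smallest primitive sublattice of $\Lambda$ whose complexification contains $\omega$. A $K3$ surface whose transcendental lattice is Hodge isometric to that of such a cover is isomorphic to it \cite[Proposition 3.1]{Sosna}. So the cover is isomorphic to $X$ exactly when $\C\omega=\C\phi(\omega_X)$ for some $\phi\in P^0(T,\Lambda)$. Two embeddings give the same line exactly when they differ by an element of $G$.
\end{proof}

\begin{dfn}\label{kappa}
We put $\kappa(X)=2/\#G$, unless $\rho=12$ and $\#G=4$. In that case let $j$ generate $G$, and let $\theta_p\in[0,2]$ be the mean, over $\phi\in P(T_p,\Lambda_p)$, of the number of $J\in O(\Lambda_p)$ with $J^2=-1$ and $J\phi=\phi j$. (Put $\theta_p=0$ if there is no $\phi$.) If $w$ is the number of odd prime divisors of $d$, we then put $\kappa(X)=\frac12(1+2^{-w}\theta_2)$.
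\end{dfn}

The formula of Theorem \ref{main} now reads as follows.

\begin{thm}\label{asym}
If $r\ge1$, then $e(X)=\kappa(X)\mu(T)+O(d^{(r-2)/2+\ve})$. If $r=2$, the error is $O(C^{\nu(d)})$.
\end{thm}

\begin{proof}
By a {\it class} we mean an element of $O(\Lambda)\backslash P(T,\Lambda)$. The group $G/\{\pm1\}$ acts on the classes. We call the class of $\phi$ {\it special} if $\phi(T)\subset\ker\Phi_m(g)\ne\Lambda$ for some $m$ and some $g\in O(\Lambda)$ of finite order. We call it {\it Gaussian} if $J\phi=\phi j$ for some $j\in G$ and some $J\in O(\Lambda)$ with $J^2=-1$. Both properties are $G$-invariant.

\step1 {\it There are $O(d^{(r-2)/2+\ve})$ special classes, and $O(C^{\nu(d)})$ if $r=2$.}

By Borel's theorem \cite[Theorem 4.3]{PR}, $O(\Lambda)$ has finitely many conjugacy classes of elements of finite order. So we may fix $M=\ker\Phi_m(g)$, independently of $X$. It is primitive of rank at most $11$. It is nondegenerate, since the kernels for different $m$ are orthogonal and span $\Lambda_\Q$. If $\rank M=\rank T$, then $T\cong M$, so $d$ and the number of classes concerned are bounded. Suppose $\rank M>\rank T$. The isometries of $M$ which act trivially on $A_M$ extend to $\Lambda$ and have finite index in $O(M)$. Hence $O(\mass(T,M))$ classes meet $P(T,M)$, and Lemma \ref{size} applies.

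\step2 {\it If the class of $\phi$ is not special, then $O(\Lambda)_\phi=1$ and $\phi\in P^0(T,\Lambda)$. If moreover it is fixed by some $\gamma\in G\setminus\{\pm1\}$, then it is Gaussian.}

The first assertion follows by taking $m=1$, because a $(-2)$ vector in $\phi(T)^\perp$ gives a reflection in $O(\Lambda)_\phi$. Suppose $g\phi=\phi\gamma$, where $\gamma$ has order $m\ge3$. Then $g$ has finite order and $\phi(T)\subset\ker\Phi_m(g)$. Therefore $\Phi_m(g)=0$. By (\ref{Q}), $O(\Lambda)$ preserves the unordered pair of linear forms $\{a,b\}$ modulo $2$. So it preserves the nonzero form
\[
\alpha=a+b:\Lambda\longrightarrow\F_2
\]
(this form appears in \cite{Beauville}). Thus $0=\alpha\circ\Phi_m(g)=\Phi_m(1)\alpha$. So $\Phi_m(1)$ is even, $m$ is a power of $2$, and we can take $J=g^{m/4}$.

\step3 {\it The theorem holds unless $r=2$ and $\#G=4$.}

If a Gaussian class exists, then $4\mid\#G$ and $r$ is even. If in addition $r=2$, then $\#G=4$, because the degree of $\Phi_{\#G}$ divides $\rank T=10$. So under our assumption Gaussian classes exist only for $r\ge4$. By Borel's theorem and Lemma \ref{gauss} their number is $O(d^{r/4+\ve})$, and $r/4\le(r-2)/2$.

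Let $N$ be the number of classes which are neither special nor Gaussian. By Step 2 they contribute $N$ to the sum in Theorem \ref{massthm}, and $2N/\#G$ to the count in Proposition \ref{bij}. Each other class contributes at most $1$ to either. The assertion follows.

\step4 {\it The case $r=2$, $G=\langle j\rangle\cong\Z/4$.}

We may assume $\mu(T)\neq0$. Let $N'$ be the number of nonspecial Gaussian classes. By Steps 1 and 2,
\[
e(X)=\tfrac12(\mu(T)+N')+O(C^{\nu(d)}).
\]
The form $(x,jy)$ on $T$ is alternating. So the elementary divisors of $T$ come in pairs, and $d$ is a square. We use the notation of the proof of Proposition \ref{siegel} with $M=\Lambda$. The plane $W$ has square determinant, so it has exactly two isometries $\pm i$ with square $-1$. The same holds for each $W_p$, and reflections conjugate $i$ to $-i$.

Let $\LL^+\subset\LL$ consist of the lattices stable under $(j,i)$. A lattice stable under both $(j,\pm i)$ is stable under $(1,-1)$, so its class is special. Hence each nonspecial Gaussian class gives exactly one $SO(W)$-orbit in $\LL^+$. Up to $O(C^{\nu(d)})$, then, $N'$ is the mass of $SO(W)\backslash\LL^+$. The mass of $SO(W)\backslash\LL$ is $2\mu(T)$. As in Proposition \ref{siegel}, these two masses are one and the same constant times products of local sums, now over $SO(W_p)$-orbits. By the symmetry between $i$ and $-i$, the ratio of the two local sums at $p$ is $\theta_p/2$.

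It remains to find $\theta_p$ for odd $p$. The $p$-part of $A_T$ is anti-isometric to the discriminant form of the binary lattice $\phi(T_p)^\perp$. So it is $(\Z/p^k)^2$ for some $k$, and $\phi(T_p)^\perp\cong\langle p^k\rangle^{\oplus2}$. This lattice is stable under $\pm i$. If $k=0$, both $(j,\pm i)$ preserve $\Lambda_p$, and $\theta_p=2$. If $k>0$, the form $x^2+y^2$ over $\Z/p^k$ has exactly two isometries with square $-1$. So exactly one of $\pm i$ glues with $j$, and $\theta_p=1$. We obtain $N'=2^{-w}\theta_2\,\mu(T)+O(C^{\nu(d)})$.
\end{proof}

The next proposition completes the proof of Theorem \ref{main}.

\begin{prop}\label{sharp}
For each $13\le\rho\le20$ there are $K3$ surfaces with $G=\{\pm1\}$ and arbitrarily large $d$ such that $e(X)-\mu(T)\gg d^{(\rho-12)/2-\ve}$.
\end{prop}

\begin{proof}
Let $v\in E_8(2)\subset\Lambda$ have square $-4$. The reflection in $v$ lies in $O(\Lambda)$ and fixes $M=v^\perp=U\oplus U(2)\oplus E_7(2)$, which is alone in its genus. Let $x,y$ and $x',y'$ be the standard bases of $U$ and $U(2)$. Fix a primitive sublattice $R\subset E_7$ of rank $20-\rho$. For $k\ge1$, the vectors $x+y$ and $x+x'+ky'$ together with $R(2)$ span a primitive sublattice
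\[
T=\begin{pmatrix}2&1\\1&4k\end{pmatrix}\oplus R(2)\subset M .
\]
Choose $X$ with $T_X=T$ and $G=\{\pm1\}$. For $\rho=20$ the latter is automatic, since the binary form is primitive of discriminant less than $-4$.

The bilinear form of $T$ is nonzero modulo $2$. So for every embedding $\phi$, the map $(a,b)$ sends $\phi(T)$ onto $\F_2^2$. A $(-2)$ vector of $\Lambda$ has $a$ and $b$ odd, and therefore cannot be orthogonal to $\phi(T)$. It follows that
\[
e(X)-\mu(T)=\sum_{\phi\in O(\Lambda)\backslash P(T,\Lambda)}\bigl(1-1/\#O(\Lambda)_\phi\bigr).
\]
This is at least half the number of classes which meet $P(T,M)$. The number of $O(M)$-orbits in $P(T,M)$ which the class of $\phi$ meets is at most the number of $(-4)$ vectors in the definite lattice $\phi(T)^\perp$, and this is bounded. Hence $e(X)-\mu(T)\gg\mass(T,M)$, and Lemma \ref{size} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{growth}]
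If $e(X)\ne0$, then $\mu(T)\ne0$. The factor $\kappa(X)$ lies between two positive constants, so the bounds follow from Theorem \ref{asym} and Lemma \ref{size}. If $\rho\ge18$, then $k\ge12-2\rank T\ge4$ at every odd prime, so $\delta_p(T)=1+O(p^{-2})$ and no $\ve$ is lost. If $\rho\ge12$ and $e(X)=n$, the lower bound shows that $d$ is bounded, and there are finitely many lattices of given rank and determinant. Unboundedness follows from \cite{Ohashi} for $\rho=11$, from Proposition \ref{even} below for $\rho=12$, and from Proposition \ref{sharp} for $\rho\ge13$.
\end{proof}

\begin{rem}
(1) Suppose that $G=\{\pm1\}$ and that, for some odd $p$, the $p$-part of $A_T$ needs $r$ generators. Then $e(X)=\mu(T)$ exactly. Indeed, the form on $N=\phi(T)^\perp$ is divisible by $p$, so $N$ has no $(-2)$ vector. Also $O(\Lambda)_\phi$ acts trivially on $N^*/pN^*$, so it is trivial by Minkowski's lemma.

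For $T=U(2)\oplus E_8(2)\oplus\langle8p_1\cdots p_l\rangle$, with $l\ge1$ distinct odd primes $p_i$, we find $\delta_2=2^{12}$ and $\delta_{p_i}=2$. This recovers Ohashi's $2^{l+10}$. For $T=U\oplus E_8(2)\oplus\langle8p_1\cdots p_l\rangle$ we find $\delta_2=4$ and $e(X)=2^l$. This corrects the last entry $2^{2l+5}$ in the arXiv version of \cite[Proposition 3.6]{Ohashi}.

(2) If $\rho=20$ and $d\equiv7\pmod 8$ is squarefree, then $\prod_p\delta_p(T)=2\zeta(2)\zeta(4)\zeta(6)\zeta(8)L(5,\chi_{-d})$. The functional equation gives
\[
e(X)=\frac{L(-4,\chi_{-d})}{4\,\#O(E_8)}+O(d^{4+\ve}).
\]
\end{rem}

\section{Enriques quotients of $K3$ surfaces of Picard number $12$}\label{sec12}

In this section we prove Theorem \ref{values}. Lattices may now be odd. For each $T$ below we take $X$ with $T_X=T$ and $G_X=\{\pm1\}$, so that $e(X)$ is the number of classes in $P^0(T,\Lambda)$.

We recall the gluing construction \cite{Nikulin}. The unimodular overlattices of $S\oplus B(-1)$ in which both summands are primitive correspond to the isometries $\gamma:A_B\to A_S$ of discriminant bilinear forms. If $S$ and $B$ are even, the even overlattices correspond to the $\gamma$ which preserve the quadratic forms. The isometries of the overlattice fixing $S$ pointwise form the group $O_0(B)$ of isometries of $B$ acting trivially on $A_B$.

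\begin{lem}\label{refl}
Let $B$ be positive definite of rank $2$, with $SO(B)=\{\pm1\}$ and $d(B)>4$. Then $\#O_0(B)=2$ if $B$ has a vector of square $1$ or $2$, and $O_0(B)=1$ otherwise.
\end{lem}

\begin{proof}
The group $A_B$ is not killed by $2$, so $-1\notin O_0(B)$. Thus $O_0(B)$ is trivial or is generated by the reflection $x\mapsto x-2(xv)v/v^2$ in a primitive vector $v$. As $xv$ takes all integer values on $B^*$, this reflection lies in $O_0(B)$ exactly when $v^2$ divides $2$.
\end{proof}

For the facts on binary forms used below, see \cite[Sections 3 and 7]{Cox}.

\begin{prop}\label{even}
For every discriminant $D<0$ there is a $K3$ surface with $\rho=12$ and $e(X)=\lceil h(D)/2\rceil$.
\end{prop}

\begin{proof}
Since $h(-3)=h(-4)=h(-7)$, we may assume $D<-4$. Write $h=h(D)$. Let $B$ be the even lattice attached to a primitive positive form $Q_B$ of discriminant $D$. Embed $B(-1)$ primitively in $E_{10}$ \cite[Corollary 1.12.3]{Nikulin}, let $S$ be the orthogonal complement, and put $T=U\oplus S(2)\subset\Lambda$.

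The complement of any copy of $U$ in $\Lambda$ has the rank, signature and discriminant form of $E_{10}(2)$, so it is isomorphic to $E_{10}(2)$. Hence the classes in $P(T,\Lambda)$ are the $O(E_{10})$-orbits in $P(S,E_{10})$. These are the isomorphism classes of pairs $(B',\gamma)$, where $B'$ is in the genus of $B$ and $\gamma:A_{B'}\to A_S$ preserves the quadratic forms. The complement $B'(-2)$ has no $(-2)$ vector, so $e(X)$ is the number of these pairs.

We have $d(T)=2^8|D|$. There are two pairs $(a,b)$ in Definition \ref{mu}, both with $V_{a,b}=S/2S$. Apply Lemma \ref{finite}, using the complement of $T/pT$ in $\Lambda/p\Lambda$ for odd $p$, and that of $S/2S$ in $E_{10}/2E_{10}$. As $Q_B$ is primitive, $k=1$ if $p\mid D$, and otherwise $k=2$ with sign $\chi_D(p)$. So $\prod_p\delta_p(T)=2L(1,\chi_D)$. By the class number formula,
\[
\mu(T)=\frac{\sqrt{|D|}}{2\pi}L(1,\chi_D)=\frac h2 .
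\]
If $h$ is even, choose $B$ outside the principal genus. Then no $B'$ has a vector of square $2$, and $e(X)=\mu(T)=h/2$ by Lemma \ref{refl}.

If $h$ is odd, there is a single genus. It consists of $(h+1)/2$ lattices, and $\sum1/\#O(B')=h/4$. Comparing with $\mu(T)=h/2$, we see that each $B'$ admits exactly two isometries $\pm\gamma$. They give isomorphic pairs, so $e(X)=(h+1)/2$.
\end{proof}

For the second family we use Allcock's description of $\Lambda$ \cite{Allcock}. The kernel of $\alpha:\Lambda\to\F_2$ is $\langle2\rangle\oplus\langle-2\rangle\oplus E_{10}(2)=I(2)$, where $I$ is the odd unimodular lattice of signature $(2,10)$. One recovers $\Lambda$ by adjoining the halves of the characteristic vectors of $I$. In particular $O(\Lambda)=O(I)$.

\begin{prop}\label{odd}
Let $p_1,\dots,p_l$ be distinct odd primes, $l\ge1$, and let $s_1,\dots,s_l\in\{\pm1\}$. For $k=1,2$ put $u_k=1$ if $s_i=\leg{k}{p_i}$ for all $i$, and $u_k=0$ otherwise. Then there is a $K3$ surface with $\rho=12$ and
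\[
e(X)=\frac18\prod_{i=1}^l\Bigl(p_i-\leg{-1}{p_i}\Bigr)+2^{l-2}(u_2-u_1).
\]
\end{prop}

\begin{proof}
Put $f=p_1\cdots p_l$ and $h=h(-4f^2)=\frac12\prod\bigl(p_i-\leg{-1}{p_i}\bigr)$. The odd positive binary lattices $B$ with $A_B\cong\Z/f^2$ correspond, through $v\mapsto v^2$, to the primitive positive forms of discriminant $-4f^2$. If such a form primitively represents a number $m$ prime to $f$, then $A_B$ has a generator of square $m/f^2$. So the discriminant bilinear form is classified by the characters $\leg{m}{p_i}$, and it has $2^l$ automorphisms. These characters define a homomorphism from the class group to $\{\pm1\}^l$. It is onto, because every prime $m\equiv1\pmod4$ not dividing $f$ is represented by some form. Thus $h/2^l$ proper classes have characters $(s_i)$. Let $B$ be one of them.

The lattice $B(-1)$ embeds primitively in $U^{\oplus2}\oplus\langle-1\rangle^{\oplus2}$. Hence it embeds primitively in $I\cong U^{\oplus2}\oplus\langle-1\rangle^{\oplus8}$ with odd complement $S$. Put $T=S(2)$.

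Modulo $2$, the form $Q_T$ is the square of a nonzero linear form. By (\ref{Q}), every embedding $\phi:T\to\Lambda$ therefore has $a\equiv b\pmod 2$, so it is an embedding $S\to I$. It is primitive in $\Lambda$ exactly when $\phi(S)$ is primitive in $I$ and contains no characteristic vector. For primitive $\phi(S)$, the latter means that its complement $B'(-1)$ in $I$ is odd. In particular $T$ itself is primitive in $\Lambda$. Every unimodular overlattice of $S\oplus B'(-1)$ is odd, and so is isomorphic to $I$. Thus the classes in $P(T,\Lambda)$ are the isomorphism classes of pairs $(B',\gamma)$, where $B'$ is a lattice as above with characters $(s_i)$. Their mass is
\[
2^l\sum_{B'}\frac1{\#O(B')}=2^l\cdot\frac{h}{2^l}\cdot\frac14=\frac h4 .
\]

All $(-2)$ vectors of $\Lambda$ lie in $I(2)$. So a class lies in $P^0(T,\Lambda)$ exactly when $B'$ has no vector of square $1$. The only binary lattices of determinant $f^2$ with a vector of square $1$ or $2$ are, respectively,
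\[
B_1=\begin{pmatrix}1&0\\0&f^2\end{pmatrix},\qquad B_2=\begin{pmatrix}2&1\\1&(f^2+1)/2\end{pmatrix}.
\]
The lattice $B_k$ occurs among the $B'$ exactly when $u_k=1$. It then gives $2^{l-1}$ classes, each of weight $1/2$. All other classes have weight $1$ by Lemma \ref{refl}. Discarding the classes of $B_1$ subtracts $2^{l-2}u_1$ from the mass, and counting those of $B_2$ with weight $1$ adds $2^{l-2}u_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{values}]
Case (1) is Proposition \ref{even}. For (2) apply Proposition \ref{odd} with $l=1$ and $p_1=p$. Take $s_1=1$ if $p-8n\in\{-1,1,3,5\}$, and $s_1=-1$ if $p-8n\in\{-3,-5\}$.

Now consider a progression $c\bmod m$. We may assume $6\mid m$. Write $c=2c'$ or $c=2c'-1$, and choose $s=\pm1$ with $3\nmid c'+s$. There is an integer $A$ such that $A$, $4A+1$ and $4c'+sA$ are all prime to $m$. Indeed, we can take $A\equiv1\pmod6$, and modulo any larger prime at most three residues are excluded. By Dirichlet's theorem we may change $A$ modulo $m$ so that $p_1=4A+1$ is prime. Then $p_1\equiv5\pmod8$.

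If $Ak\equiv c'\pmod m$, then $4k+s$ is prime to $4m$. By the prime number theorem for progressions, there are $\gg x/\log x$ such $k\le x/(2A)$ for which $p_2=4k+s$ is a prime different from $p_1$. For each of them, Proposition \ref{odd} with $(s_1,s_2)=(1,-1)$ and $(1,1)$ gives the values $2Ak$ and $2Ak-1$. One of these is congruent to $c$.
\end{proof}

\section{Density of the numbers of Enriques quotients}\label{secdens}

We need two lemmas for Theorem \ref{density}. Let $\rho\ge11$ and $e(X)\ne0$, and use the notation of the proof of Proposition \ref{siegel} with $M=\Lambda$. By Proposition \ref{bij}, $e(X)$ is the number of orbits of $G\times O(W)$ on
\[
\LL^0=\{M'\in\LL\mid M'\cap W\text{ has no $(-2)$ vector}\}.
\]

\begin{lem}\label{divis}
The exponent of $2$ in $e(X)$ is at least $\nu(d)-C$.
\end{lem}

\begin{proof}
Let $Z=\prod\{\pm1\}$, the product being over the odd primes $p\mid d$. Let $z\in Z$ act on $\LL_p$ through the isometry $(z_p,1)$ of $(T\otimes\Q_p)\oplus W_p$. This action on $\LL$ commutes with $G\times O(W)$ and leaves $M'\cap W$ unchanged. It is free: if $(-1,1)$ preserved $M'_p$, then $T_p$ would be an orthogonal summand of a unimodular lattice, whereas $p\mid d$.

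If $zM'=(g,g')M'$ with $(g,g')\in G\times O(W)$, then $g'\in O(M'\cap W)$, and $(g,g')$ determines $z$. So the stabilizers in $Z$ of the points of $(G\times O(W))\backslash\LL^0$ have bounded order. Every $Z$-orbit on this set therefore has $2^k$ elements with $k\ge\nu(d)-C$.
\end{proof}

\begin{lem}\label{few}
For given $d$, the number $e(X)$ takes $O(\sigma_0(d)^C)$ values, where $\sigma_0(d)$ is the number of divisors of $d$.
\end{lem}

\begin{proof}
Let $g$ generate $G$. Its order $m$ is bounded, so we may fix $m$ and $\rho$. The isomorphism classes of the pairs $(T_p,g)$ for all $p$ determine $W$, by the Hasse--Minkowski theorem. They also determine $\LL$, with its action of $G\times O(W)$ and the map $M'\mapsto M'\cap W$. Hence they determine $e(X)$.

Through $g$, the lattice $T$ is a module over $\Z[\zeta_m]$, and for $m>2$ its form is the trace of a Hermitian form. For $p\nmid2md$ the pair $(T_p,g)$ is determined by $m$, $\rho$ and $d$. For the other $p$ we use Jordan splittings (\cite[Chapter IX]{OMeara} for $m=2$ and \cite{Jacobowitz} for $m>2$). At each place over $p$, the lattice is an orthogonal sum of at most $11$ modular lattices, whose scales have valuation $O(1+\operatorname{ord}_pd)$. The number of modular lattices of given rank and scale is bounded independently of $p$. This leaves at most $C(1+\operatorname{ord}_pd)^C$ possibilities at $p$. Multiplying over $p\mid2md$ gives the lemma.
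\end{proof}

\begin{proof}[Proof of Theorem \ref{density}]
If the class numbers have positive upper density, then so do the numbers $e(X)$, by Proposition \ref{even}. The remaining assertions say that certain sets of values have density zero. By Lemma \ref{divis}, the values with $\nu(d)>K$ lie in a set of density at most $2^{C-K}$. So it is enough to prove density zero for the values with $\nu(d)\le K$, for each fixed $K$. Constants may now depend on $K$, and we assume $e(X)\neq 0$.

\step1 If $\rho\le10$, then $e(X)\le 1$ by Proposition \ref{bij}. If $\rho=11$, then $e(X)$ is bounded by Lemma \ref{size}.

\step2 Suppose that $\rho\ge13$, or that $\rho=12$ and $\#G=4$. In the first case put $u=d$. In the second, $d=u^2$ is a square and $L(1,\chi_{-4u^2})\gg1$. In both cases $e(X)\gg u$, by Theorem \ref{asym} and Lemma \ref{size}. By Lemma \ref{few}, the number of values $e(X)\le x$ is
\[
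\ll\sum_{u\le Cx,\ \nu(u)\le K}\sigma_0(u)^C .
\]
This sum is $o(x)$. To see it, write $u=u_1u_2$ with $u_1$ squarefree and $u_2$ squarefull, so that $\sigma_0(u)\le2^K\sigma_0(u_2)$. The integers $u_1$ with $\nu(u_1)\le K$ have density zero, and $\sum\sigma_0(u_2)^C/u_2$ converges. The claim follows by dominated convergence. This proves the first assertion of the theorem.

\step3 Suppose that $\rho=12$ and $\#G\ne4$; we may assume $d>1$. The factor $\delta_2(T)$ takes finitely many values, and $\delta_p(T)\in\{1,2\}$ for odd $p\mid d$. The remaining factors have product $L(1,\chi_{-4d})$. By the class number formula and the second assertion of Theorem \ref{asym},
\[
e(X)=c\,h(-4d)+O(1),
\]
where $c$ lies in a finite set of positive numbers. So if the class numbers have density zero, then so do these values.
\end{proof}

\end{document}
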